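\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[a4paper,textwidth=170mm,textheight=229mm,centering]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=1pt,topsep=3pt}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\JK}{\mathrm{JK}}
\newcommand{\KP}{\mathrm{KP}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}

\title[Anticanonical weighted complete intersection surfaces: an elementary proof]{On the infinite families of\\ anticanonical weighted complete intersection surfaces:\\ an elementary proof of unirationality and nonrationality}
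\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gugiatti and Massarenti showed that the anticanonical weighted complete intersection surfaces in the four infinite families are unirational over any field of characteristic zero, and that the generic and Hilbert general members are not rational. We give a short proof of their theorem. One explicit substitution replaces the unirationality theory of del Pezzo surfaces of degree two, and the parity of one intersection number replaces Iskovskikh's rationality criteria.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

A log del Pezzo surface over a field $K$ of characteristic zero becomes rational over $\overline K$. Whether it is rational or unirational over $K$ itself is usually decided by passing to a smooth model and invoking the birational theory of surfaces over nonclosed fields. For the surfaces studied by Gugiatti--Massarenti \cite{GM}, we show that their results on both questions can be obtained directly from the equations.

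We begin with the terminology. A weighted complete intersection surface $X_{d_1,\ldots,d_c}\subset\PP_K(a_0,\ldots,a_n)$ is \emph{quasismooth} if its affine cone is smooth of dimension three away from the origin. A quasismooth and wellformed surface, with no degree equal to a weight, is \emph{anticanonical} if $\sum a_i-\sum d_j=1$. By the classification of Chen--Chen--Chen \cite[Theorem~1.3]{CCC}, Johnson--Koll\'ar \cite[Theorem~8]{JK} and Kim--Park \cite[Tables~1 and~2]{KP}, such a surface belongs either to one of finitely many sporadic families or, for some integer $k\geq1$, to one of the following \emph{infinite families}:
\begin{equation}\label{eq:families}
\begin{array}{c|c|c|c}
\text{family}&\text{coordinates}&\text{weights}&\text{degrees}\\ \hline
\JK(k)&x,y_1,y_2,z&(2,2k+1,2k+1,4k+1)&8k+4\\
\KP_1(k)&x,y,z,t,w&(1,1,k+1,k+1,2k+1)&(2k+2,2k+2)\\
\KP_2(k)&x,y,z,t,w&(1,2,2k+1,2k+1,4k+1)&(4k+2,4k+3)\\
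\KP_3(k)&x,y_1,y_2,z,w&(2,2k+1,2k+1,4k+1,6k+1)&(6k+3,8k+2)
\end{array}
\end{equation}

Fix a row and a value of $k$. The coefficients of the equations form an affine space $B$, in which the quasismooth members form a nonempty open subset $B^{\mathrm{qs}}$. The \emph{generic member} is the one over the generic point of $B$. A \emph{Hilbert subset} of $B^{\mathrm{qs}}(K)$ consists of the $K$-points of a nonempty open subset at which finitely many given irreducible polynomials over $K(B)$ stay irreducible. It is Zariski dense when $K$ is Hilbertian \cite[Chapters~12--13]{FJ}. A point of a del Pezzo surface of degree two is a \emph{generalized Eckardt point} if four geometric $(-1)$-curves pass through it.

We prove the following result, which is \cite[Theorem~1.1]{GM}.

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic zero and let $k\geq1$. All quasismooth members of the families \eqref{eq:families} are $K$-unirational. In addition:
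\begin{enumerate}
\item A quasismooth member of $\JK(k)$ is $K$-birational to a del Pezzo surface of degree two which has a generalized Eckardt $K$-point and whose equation does not involve $k$. A quasismooth member of $\KP_3(k)$ is $K$-birational both to a quasismooth member of $\JK(k)$ and to a smooth cubic surface.
\item A quasismooth member $X$ of $\KP_1(k)$ or $\KP_2(k)$ is $K$-birational to a smooth conic bundle $S\to\PP^1_K$ which has a bisection isomorphic to $\PP^1_K$, a reduced discriminant of degree $2k+5$, and $K_S^2=3-2k$. Some dominant rational map $\PP^2_K\dashrightarrow X$ has degree two.
\item In each family the generic member is not rational over $K(B)$. For Hilbertian $K$, there is a Hilbert subset of $B^{\mathrm{qs}}(K)$ all of whose members are $K$-unirational and not $K$-rational.
\end{enumerate}
\end{thm}

In \cite{GM}, unirationality of the Johnson--Koll\'ar surfaces is deduced from Gao's theorem on generalized Eckardt points \cite[Theorem~1]{Gao}. Gao passes to a four-nodal del Pezzo surface of degree one, twists a quasi-\'etale double cover of it, and applies Manin's construction in the form due to Salgado--Testa--V\'arilly-Alvarado \cite[Corollary~3.3]{STV}. We use none of these results: Proposition~\ref{prop:param} writes down a parametrisation. The tool is Fermat's method for making a quartic polynomial a square \cite[Chapter~XXII]{Dickson}. Ulas \cite[Theorem~2.2]{Ulas} used this method to find a rational curve on $y^2=x^3+f(t)x$, and his substitution is essentially ours with $q=0$ and with the centre of expansion at infinity. We let the centre vary, which supplies a second parameter, and we prove that the resulting map is dominant. Shramov \cite{Shramov} uses a related genus one construction to produce rational curves from ramification points.

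Nonrationality in \cite{GM} rests on Iskovskikh's theorems on minimal surfaces and standard conic bundles \cite{Isk}. Their hypotheses are checked there with the Lefschetz formula for two families and with incidence varieties for the other two. We use instead that nonrationality may be proved after enlarging the field. Over a suitable finite extension, each of the four generic members is birational to a conic bundle in which one quadratic conjugation exchanges the components of three singular fibers. A parity computation shows that no rational surface has this property (Proposition~\ref{prop:three}). The underlying invariant is Manin's $H^1$ of the Picard group \cite{Manin}. Its use for conic bundles, and after finite extensions, is classical; see \cite{KST,CT}. The idea of adjoining $\sqrt b$ in Section~\ref{sec:arithmetic} comes from \cite{GM}. We do not need, and do not reprove, the auxiliary results of \cite{GM} on Picard numbers and singularity types.

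The birational models in (i) and (ii) are those of \cite{GM}, the del Pezzo model going back to Gugiatti--Rota \cite{GR}. We derive them in full, with the same Jacobian tests as \cite{GM}, but with one elimination step for the three Kim--Park families and one construction for both conic bundles. Beyond textbook facts, the proof uses only the factorisation of birational maps of surfaces into blow-ups.

\subsection*{Structure of the paper.} Section~\ref{sec:normalforms} extracts what we need from quasismoothness, and Section~\ref{sec:tools} proves the nonrationality criterion. Sections~\ref{sec:JK}--\ref{sec:KP3} contain the models and the parametrisations. Section~\ref{sec:arithmetic} treats generic members and their specialisations.

\subsection*{AI Use Statement.} This paper was written by an AI system.

\section{Normal forms}\label{sec:normalforms}

The cone over a quasismooth surface is a connected normal complete intersection over $\overline K$, so it is geometrically integral. In particular, the coordinate charts used below are dense. We write $P_x,P_y,\ldots$ for the unit points on the coordinate axes of the ambient affine space. Roots and singular points are taken over $\overline K$.

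\subsection*{The Johnson--Koll\'ar family}

Listing the monomials of degree $8k+4$ gives the equation
\begin{equation}\label{eq:JK}
F=ax^{4k+2}+bxz^2+x^{k+1}f_1z+x^{2k+1}q+f=0,
\end{equation}
where $f_1,q,f$ are forms in $y_1,y_2$ of degrees $1,2,4$.

\begin{Lemma}\label{lem:JK}
The cone \eqref{eq:JK} is smooth at all its nonzero points with $x=0$ if and only if $b\ne0$ and $f$ is square-free. A quasismooth member also has $a\ne0$, and a change of coordinates makes $f_1=0$ without altering $a,b,f$.
\end{Lemma}
\begin{proof}
Along $x=0$ we have $F=f$ and $dF=bz^2\,dx+df$, which gives the first claim. If $a=0$, the cone is singular at $P_x$. The substitution $z\mapsto z-x^kf_1/(2b)$ removes $f_1$ and replaces $q$ by $q-f_1^2/(4b)$.
\end{proof}

\subsection*{The Kim--Park families}

In the next lemma, $y$ stands for $y_1$ in the case of $\KP_3$.

\begin{Lemma}\label{lem:eliminate}
After a graded change of coordinates, a quasismooth member $X$ of a Kim--Park family is given by
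\[
F_1=xw+p_1=0,\qquad F_2=yw+p_2=0,
\]
where $p_1,p_2$ do not involve $w$. On each of the open sets $x\ne0$ and $y\ne0$, forgetting $w$ identifies the cone over $X$ with the hypersurface $F=xp_2-yp_1=0$.
\end{Lemma}
\begin{proof}
The weight of $w^2$ exceeds both degrees, so $F_i=\ell_iw+p_i$ with $\ell_i,p_i$ free of $w$. The degrees of $\ell_1,\ell_2$ are the weights of $x,y$. The $p_i$ have no linear terms, because their degrees exceed all the weights. Smoothness at $P_w$ therefore says that $\ell_1,\ell_2$ have independent linear parts, and we may take them as the coordinates $x,y$. Finally $F=xF_2-yF_1$, and on each of the two open sets one of the equations determines $w$.
\end{proof}

\begin{Lemma}\label{lem:KP12}
Put $m=k+1$. For a quasismooth member of $\KP_1(k)$ or $\KP_2(k)$,
\begin{equation}\label{eq:affine}
F(1,y,z,t)=Q_2(z,t)-yQ_1(z,t)+D_1(y)z+D_2(y)t+C(y),
\end{equation}
where $Q_1,Q_2$ are quadratic forms without a common root, $\deg D_i\leq m+1$ and $\deg C\leq 2m+1$. For $\KP_2(k)$ we have moreover $\deg D_i\leq m$ and $\deg C=2m$, and $Q_1$ is square-free.
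\end{Lemma}
\begin{proof}
By the weights, $p_1,p_2$ have degree at most two in $z,t$. Their quadratic parts have the form $Q_1,Q_2$ for $\KP_1$ and $Q_1,xQ_2$ for $\KP_2$, and all their other terms lie in the ideal $(x,y)^2$. This gives \eqref{eq:affine}. The upper bounds on the degrees hold because $F$ has weighted degree $2m+1$ for $\KP_1$ and $4m$ for $\KP_2$.

Consider the points with $x=y=w=0$. For $\KP_1$ we have $F_i=Q_i$ and $dF_i=dQ_i$ there, and these differentials are dependent at a common root of $Q_1,Q_2$ by Euler's identity. For $\KP_2$ we have $F_1=Q_1$, $F_2=0$, $dF_1=dQ_1$ and $dF_2=Q_2\,dx$. So there is no common root in either case, and $Q_1$ is square-free in the second.

For $\KP_2$, the coefficient of $y^{2m}$ in $C$ is minus that of $y^{2k+1}$ in $F_1$. Since $y$ is the only variable of even weight, the vanishing of this coefficient would give $F_1=F_2=0$ and $dF_1=0$ at $P_y$.
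\end{proof}

\section{Arithmetic tools}\label{sec:tools}

By a \emph{conic bundle} we mean a smooth surface $S$, in the projectivisation of a rank three vector bundle on $\PP^1$, which is defined locally on $\PP^1$ by a quadratic form that is nonzero on every fiber. Its \emph{discriminant} is the divisor of zeros of the determinant of that form. The first lemma is standard.

\begin{Lemma}\label{lem:conic}
A conic bundle $S\to\PP^1_K$ has smooth generic fiber and reduced discriminant. Each singular geometric fiber consists of two distinct lines of self-intersection $-1$, and $K_S^2=8-n$, where $n$ is the degree of the discriminant. If $S$ has a bisection $\Gamma\simeq\PP^1_K$, there is a dominant rational map $\PP^2_K\dashrightarrow S$ of degree two.
\end{Lemma}
\begin{proof}
Over the completed local ring $\overline K[[\varepsilon]]$ of a point of the base, write the form as $v^2+\alpha z^2+\beta t^2$ with $\ord\alpha\leq\ord\beta\leq\infty$. If $\ord\beta\geq2$, the surface is singular at $\varepsilon=v=z=0$. If $\ord\alpha=\ord\beta=1$, it is singular where $\varepsilon=v=(\alpha z^2+\beta t^2)/\varepsilon=0$. Hence $\alpha$ is a unit and $\ord\beta\leq1$. So the determinant has only simple zeros, and a singular fiber is a pair of distinct lines $E,E'$. From $E\cdot(E+E')=0$ and $E\cdot E'=1$ we get $E^2=-1$. Contracting one line in each of the $n$ singular fibers leaves a $\PP^1$-bundle over $\PP^1_{\overline K}$, whence $K_S^2=8-n$. Finally, the generic fiber acquires a point over the quadratic extension $K(\Gamma)$ of $K(\PP^1)$, so the double cover $S\times_{\PP^1}\Gamma$ of $S$ is $K$-rational.
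\end{proof}

We say that a surface $X$ over $K$ satisfies the \emph{three-fiber condition} if there are a finite extension $M/K$, a nonsquare $d\in M$, and a conic bundle $S\to\PP^1_M$ birational to $X_M$ with the following property. Over each of three distinct points of $\PP^1(M)$, the fiber consists of two distinct lines that are defined over $M(\sqrt d)$ and conjugate over $M$. Equivalently, each of these fibers has an equation $u^2-d\,u'^2=0$, with $u,u'$ independent linear forms over $M$. Nothing is required of the other fibers.

\begin{Proposition}\label{prop:three}
A surface satisfying the three-fiber condition is not $K$-rational.
\end{Proposition}
\begin{proof}
Let $N=M(\sqrt d)$, with conjugation $\sigma$. For a smooth projective surface $Y$ over $M$, consider the property
\begin{equation}\label{eq:star}
\text{every $A\in\Pic(Y_N)$ with $\sigma A=-A$ equals $Z-\sigma Z$ for some $Z\in\Pic(Y_N)$.}
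\end{equation}
It holds for $\PP^2_M$. Blowing up a closed point of $Y$ adds to $\Pic(Y_N)$ a direct summand, which is $\ZZ$ with trivial action or $\ZZ^2$ with the factors exchanged. Both modules have the property, so \eqref{eq:star} holds for the blow-up exactly when it holds for $Y$. Every birational map of smooth projective surfaces over $M$ is a composite of blow-ups of closed points and their inverses \cite{Shaf}. Hence \eqref{eq:star} holds whenever $Y$ is $M$-rational.

Write the three fibers of $S_N$ as $E_i+\sigma E_i$ for $i=1,2,3$, and put $A=E_1-E_2$ and $A'=E_1-E_3$. The fibers are linearly equivalent, so $\sigma A=-A$ and $\sigma A'=-A'$ in $\Pic(S_N)$. If $A=Z-\sigma Z$, then
\[
-1=E_1^2=A\cdot A'=Z\cdot A'-Z\cdot\sigma A'=2\,Z\cdot A',
\]
which is absurd. Thus $S$ is not $M$-rational, and so $X$ is not $K$-rational.
\end{proof}

\section{The Johnson--Koll\'ar model and its parametrisation}\label{sec:JK}

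Let $X$ be a quasismooth member of $\JK(k)$, given by \eqref{eq:JK} with $f_1=0$. Its smooth model is obtained by putting $k=0$ in the weights and in the equation.

\begin{Proposition}\label{prop:dP}
The surface $X$ is $K$-birational to
\begin{equation}\label{eq:dP}
S:\quad ax^2+x\bigl(bz^2+q(y_1,y_2)\bigr)+f(y_1,y_2)=0\quad\text{in }\PP_K(2,1,1,1)_{x,y_1,y_2,z}.
\end{equation}
This is a smooth del Pezzo surface of degree two, and $[0:0:0:1]$ is a generalized Eckardt point of it.
\end{Proposition}
\begin{proof}
Setting $x=1$ in either equation gives the same affine surface $V=(a+bz^2+q+f=0)$. In both ambient spaces $x$ has weight two and the other weights are odd, so both charts $x\ne0$ are $V/\{\pm1\}$. By Euler's identity, either cone is smooth on $x\ne0$ exactly when $V$ is smooth. Hence the cone over $S$ is smooth there. Along $x=0$, the differential of \eqref{eq:dP} is $(bz^2+q)\,dx+df$, which vanishes only at the origin by Lemma~\ref{lem:JK}. So $S$ is quasismooth and birational to $X$.

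As $a\ne0$, the surface $S$ misses the singular point of $\PP(2,1,1,1)$ and is smooth. Adjunction gives $-K_S=\OO_S(1)$, which is ample of square two. The curve $x=f=0$ consists of four distinct lines through $[0:0:0:1]$ in the plane $(x=0)\simeq\PP^2$. Each has anticanonical degree one, so it is a $(-1)$-curve.
\end{proof}

\begin{Proposition}\label{prop:param}
The surface $S$, and hence $X$, is $K$-unirational.
\end{Proposition}
\begin{proof}
In the chart $y_2=1$, with $y=y_1$, the equation reads
\begin{equation}\label{eq:chart}
f(y)+xq(y)+ax^2=-bxz^2,
\end{equation}
where $\deg q\leq2$ and $f$ has degree three or four and simple roots. Let $c,s$ be independent variables. Substituting $x=cT^2$ and $y=s+T$ in the left side gives
\[
\Psi(T)=f(s+T)+cT^2q(s+T)+ac^2T^4=A_0+A_1T+A_2T^2+A_3T^3+A_4T^4,
\]
with $A_i\in K[c,s]$, $A_0=f(s)$ and $A_1=f'(s)$. Put $\Theta=A_1^2-4A_0A_2$ and
\[
W(T)=1+\frac{A_1}{2A_0}\,T-\frac{\Theta}{8A_0^2}\,T^2,
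\]
the square root of $\Psi/A_0$ modulo $T^3$. Then
\[
\Psi(T)-A_0W(T)^2=\frac{A_1\Theta+8A_0^2A_3}{8A_0^2}\,T^3-\frac{\Theta^2-64A_0^3A_4}{64A_0^3}\,T^4,
\]
and the right side vanishes when $T$ equals
\begin{equation}\label{eq:tau}
\tau=8f(s)\cdot\frac{A_1\Theta+8A_0^2A_3}{\Theta^2-64A_0^3A_4}.
\end{equation}
If $e$ is a root of $f$, the numerator and denominator of this fraction take the nonzero values $f'(e)^3$ and $f'(e)^4$ along $s=e$. Thus $\tau$ is a well-defined nonzero element of $K(c,s)$, and it is regular with value zero along each line $s=e$.

Embed $K(c,s)$ in the rational function field $K(r,s)$ by $c=-f(s)r^2/b$, and set
\[
x=c\tau^2,\qquad y=s+\tau,\qquad z=\frac{W(\tau)}{r\tau}.
\]
Both sides of \eqref{eq:chart} now equal $f(s)W(\tau)^2$, so we have a rational map $\Aff^2_{r,s}\dashrightarrow S$ over $K$.

For dominance, it suffices to show that $x,y\in K(c,s)$ are algebraically independent over $K$. Since $\tau$ is regular at the points $(c,s)=(0,e)$, both functions restrict to the line $c=0$. The restriction of $x$ is zero. The restriction $y_0(s)$ of $y$ satisfies $y_0(e)=e$ for each of the three or four roots of $f$, so it is nonconstant. Suppose that $G(x,y)=0$ for a nonzero polynomial $G$. As $x\ne0$, we may divide by a power of the first variable and assume that $G(0,\cdot)$ is a nonzero polynomial. Restricting to $c=0$ gives $G(0,y_0)=0$, a contradiction.
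\end{proof}

\section{Conic bundles for the first two Kim--Park families}\label{sec:conics}

Let $X$ be a quasismooth member of $\KP_1(k)$ or $\KP_2(k)$. Its chart $x\ne0$ is the smooth affine surface defined by \eqref{eq:affine}, which is fibered in conics over the $y$-line. To compactify it, glue $\Aff^1_y\times\PP^2_{v,z,t}$ to $\Aff^1_{\tilde y}\times\PP^2_{\tilde v,z,t}$ by $\tilde y=1/y$ and $\tilde v=y^mv$. Define $S$ in the two charts by the forms
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi&=Q_2-yQ_1+(D_1z+D_2t)v+Cv^2,\\
\widetilde\Phi=\tilde y\,\Phi&=\tilde yQ_2-Q_1+(\widetilde D_1z+\widetilde D_2t)\tilde v+\widetilde C\tilde v^2.
\end{aligned}
\end{equation}
Here $\widetilde D_i=\tilde y^{m+1}D_i(1/\tilde y)$ and $\widetilde C=\tilde y^{2m+1}C(1/\tilde y)$ are polynomials by Lemma~\ref{lem:KP12}.

\begin{Proposition}\label{prop:KP12}
The surface $S$ is a conic bundle birational to $X$, and $\Gamma=S\cap(v=0)$ is a bisection isomorphic to $\PP^1_K$. The discriminant is reduced of degree $2k+5$, we have $K_S^2=3-2k$, and there is a dominant rational map $\PP^2_K\dashrightarrow X$ of degree two.
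\end{Proposition}
\begin{proof}
Since $Q_1,Q_2$ have no common root, $\Gamma\subset\PP^1\times\PP^1$ is the graph of the degree two morphism $[z:t]\mapsto y=Q_2/Q_1$. In particular, the form is nonzero on every fiber. As $\Gamma$ is a smooth Cartier divisor on $S$, the surface is smooth along it. The open set $v\ne0$ of the first chart is $X\cap(x\ne0)$, which is smooth.

This leaves the points with $\tilde y=0$ and $\tilde v=1$. For $\KP_1$, homogeneity gives $\widetilde\Phi|_{\tilde v=1}=F(\tilde y,1,z,t)$, which defines the smooth chart $X\cap(y\ne0)$. For $\KP_2$, Lemma~\ref{lem:KP12} shows that $\widetilde D_i(0)=0$ and that $\widetilde C$ has a simple zero at $0$. The fiber is then $Q_1(z,t)=0$. It is smooth except at $z=t=0$, and there $\partial\widetilde\Phi/\partial\tilde y\ne0$.

So $S$ is a conic bundle birational to $X$. The gluing gives $\det\widetilde\Phi=\tilde y^{2m+3}\det\Phi$, so the discriminant has degree $2m+3=2k+5$. Lemma~\ref{lem:conic} gives the rest.
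\end{proof}

\section{The third Kim--Park family}\label{sec:KP3}

Here the hypersurface of Lemma~\ref{lem:eliminate} is itself a Johnson--Koll\'ar surface.

\begin{Proposition}\label{prop:KP3}
A quasismooth member $X$ of $\KP_3(k)$ is $K$-birational to a quasismooth member of $\JK(k)$ and to a smooth cubic surface. In particular, it is $K$-unirational.
\end{Proposition}
\begin{proof}
The weights give $p_1\equiv f_3(y_1,y_2)$ modulo $x^2$, with $f_3$ a cubic form, and $p_2\equiv bz^2$ modulo $(x^2,xz)$. Hence $F=xp_2-y_1p_1$ has the shape \eqref{eq:JK}, with this $b$ and with $f=-y_1f_3$. If $b=0$, then $P_z$ lies on the cone over $X$ and $dF_1$ vanishes there; so $b\ne0$. A root of $f_3$ gives a point of the cone with $x=z=w=0$, at which $dF_1=df_3$ and $dF_2=y_1\,dw$. Neither differential vanishes, so $y_1f_3$ is square-free. By Lemmas~\ref{lem:JK} and~\ref{lem:eliminate}, the surface $F=0$ is quasismooth and birational to $X$. Proposition~\ref{prop:param} gives unirationality.

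Substituting $x=y_1t$ in its model \eqref{eq:dP} and dividing by $y_1$ gives the cubic
\[
ay_1t^2+t(bz^2+q)-f_3=0\quad\text{in }\PP^3_{y_1,y_2,z,t}.
\]
The two surfaces have the same chart $y_1=1$, so only smoothness along $y_1=0$ remains to be checked. At a singular point there, the $t$-derivative gives $bz^2+q=0$. The equation then gives $f_3(0,y_2)=0$, so $y_2=0$ and $z=0$. At this point the $y_1$-derivative is $at^2\ne0$.
\end{proof}

\section{Generic nonrationality and Hilbert specialisations}\label{sec:arithmetic}

We verify the three-fiber condition for the generic members, and then show that it survives specialisation.

\begin{Proposition}\label{prop:generic}
The generic member of each family in \eqref{eq:families} satisfies the three-fiber condition over $K(B)$.
\end{Proposition}
\begin{proof}
In the Kim--Park cases, the coordinate change of Lemma~\ref{lem:eliminate} depends only on $\ell_1,\ell_2$, and it acts linearly and invertibly on the coefficients of $p_1,p_2$. So the coefficients of the $\ell_i$ and of the new $p_i$ are again algebraically independent generators of $K(B)$ over $K$.

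\smallskip\noindent\emph{The families $\KP_1$ and $\KP_2$.} Write $K(B)=L(c_0,c_1,c_2)$, where $c_j$ is the coefficient of $y^j$ in $p_2(1,y,0,0)$ and $L$ is generated over $K$ by the other coefficients. Let $\delta(y)=\disc(Q_2-yQ_1)\in L[y]$. It defines the branch locus of the smooth double cover $\Gamma\to\PP^1$, so it is square-free of degree one or two. The $c_j$ enter \eqref{eq:Phi} only through $C$, and therefore
\[
-4\det\Phi=(c_0+c_1y+c_2y^2)\,\delta(y)+G(y)\qquad\text{with }G\in L[y].
\]
By Proposition~\ref{prop:KP12}, this polynomial has at least $2k+4\geq6$ distinct roots. Choose three of them, $s_1,s_2,s_3$, that are not roots of $\delta$. Then
\[
c_0+c_1s_i+c_2s_i^2=-G(s_i)/\delta(s_i)\qquad(i=1,2,3).
\]
Solving this Vandermonde system shows that $K(B)(s_1,s_2,s_3)=L(s_1,s_2,s_3)$. This field has transcendence degree three over $L$, so the $s_i$ are algebraically independent over $L$. By unique factorisation, the three elements $\delta(s_i)$ are independent modulo squares. Let $N$ be obtained by adjoining their square roots, and let $M$ be the fixed field of the involution $\sigma$ of $N$ over $L(s_1,s_2,s_3)$ that changes all three signs.

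The singular fiber over $s_i$ meets the line $v=0$ in two distinct points, one on each component. These points are the roots of $Q_2-s_iQ_1$, so they are defined over $N$ and exchanged by $\sigma$. The same therefore holds for the two components.

\smallskip\noindent\emph{The families $\JK$ and $\KP_3$.} For $\KP_3$, the coefficients $a,b$ and those of $f_1,q$ in $F=xp_2-y_1p_1$ are the coefficients of $p_2$, translated by coefficients of $p_1$. So in both families they belong to a system of algebraically independent generators of $K(B)$, whose remaining members determine $f$. This stays true when $q$ is replaced by $q-f_1^2/(4b)$. Hence $K(B)=L(b)$, where $b$ is transcendental over $L$ and the data $a,q,f$ of the model \eqref{eq:dP} are defined over $L$.

Over a finite extension $L'$ of $L$, write $f=gh$ with $g,h$ quadratic forms. They are coprime, as $f$ is square-free. Equation \eqref{eq:dP} says that the linear system
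\[
\mu x=\lambda g,\qquad \lambda(ax+bz^2+q)=-\mu h
\]
has a solution $[\lambda:\mu]\in\PP^1$. The solution is unique, because $x$, $g$, $h$ and $ax+bz^2+q$ have no common zero. Conversely, the first equation determines $x$ where $\mu\ne0$, and the second does so where $\lambda\ne0$. Eliminating $x$ thus gives an isomorphism over $L'(b)$ from the smooth surface $S$ onto the conic bundle
\[
b\lambda\mu z^2+H_{\lambda,\mu}(y_1,y_2)=0\quad\text{in }\PP^1\times\PP^2,
\qquad H_{\lambda,\mu}=a\lambda^2g+\lambda\mu q+\mu^2h.
\]
Its discriminant is defined by $\lambda\mu\disc(H_{\lambda,\mu})$ and is reduced by Lemma~\ref{lem:conic}. So the quartic form $\disc(H_{\lambda,\mu})\in L'[\lambda,\mu]$ has four distinct roots, all with $\lambda\mu\ne0$, and at each of them $H_{\lambda,\mu}$ has rank one. After a further finite extension of $L'$, these roots are $L'$-rational, and at each of them $-H_{\lambda,\mu}/(\lambda\mu)$ is the square of a nonzero linear form $u(y_1,y_2)$ over $L'$. The corresponding fiber is $u^2-bz^2=0$. As $b$ is transcendental over $L'$, we may take $M=L'(b)$ and $d=b$.
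\end{proof}

\begin{Proposition}\label{prop:Hilbert}
In each family there is a Hilbert subset of $B^{\mathrm{qs}}(K)$ whose members satisfy the three-fiber condition over $K$.
\end{Proposition}
\begin{proof}
Take $M,d,S$ for the generic member, and let $\Pi\in K(B)[T]$ be the minimal polynomial of a primitive element of $M(\sqrt d)$ over $K(B)$. Let $U=\operatorname{Spec}R$ be a nonempty affine open subset of $B^{\mathrm{qs}}$, and let $R'$ be the integral closure of $R$ in $M$. It is finite over $R$, and $R'\otimes_RK(B)=M$. After shrinking $U$, we therefore have $\Pi\in R[T]$, $d\in R'$, and an isomorphism of $R$-algebras
\[
R[T]/(\Pi)\simeq R'[T]/(T^2-d).
\]
Shrinking $U$ again, we may assume that the remaining data extend over $R'$:
\begin{enumerate}
\item $S$ extends to a smooth family of conic bundles;
\item its birational map to the generic member extends to an isomorphism between open subsets that are dense in every fiber;
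\item the three points extend to disjoint sections, over which the conics have equations $u^2-d\,u'^2=0$ with $u,u'$ everywhere independent.
\end{enumerate}

Let $\beta\in U(K)$ be a point at which $\Pi$ stays irreducible. Put $M_\beta=R'\otimes_{R,\beta}K$, and let $d_\beta$ be the image of $d$. By the isomorphism above, $M_\beta[T]/(T^2-d_\beta)$ is a field. Hence $M_\beta$ is a finite field extension of $K$ in which $d_\beta$ is not a square. Specialising (i)--(iii) to $M_\beta$ gives the three-fiber condition for the member over $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is contained in Propositions~\ref{prop:dP} and~\ref{prop:KP3}, and part (ii) is Proposition~\ref{prop:KP12}. Unirationality in all four families follows from Propositions~\ref{prop:param}, \ref{prop:KP12} and~\ref{prop:KP3}. For part (iii), apply Proposition~\ref{prop:three} over $K(B)$ to the surfaces of Proposition~\ref{prop:generic}, and over $K$ to those of Proposition~\ref{prop:Hilbert}.
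\end{proof}

\subsection*{Stable rationality and positive characteristic}
Property \eqref{eq:star} is the vanishing of $H^1(\Gal(N/M),\Pic Y_N)$. This group is a stable birational invariant of smooth projective varieties \cite[Section~2.A]{CTS}, so the surfaces in Theorem~\ref{thm:main}(iii) are not even stably rational. The proof of Proposition~\ref{prop:param} uses only that $2b\ne0$ and that $f$ has no repeated geometric root. It therefore parametrises the del Pezzo surfaces \eqref{eq:dP} over every field of characteristic different from two, including finite fields.

\begin{thebibliography}{STVA14}

\bibitem[CCC11]{CCC} J.-J. Chen, J. A. Chen, and M. Chen, \emph{On quasismooth weighted complete intersections}, J. Algebraic Geom. \textbf{20} (2011), 239--262.

\bibitem[CT17]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Surfaces stablement rationnelles sur un corps quasi-fini}, arXiv:1711.09595.

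\bibitem[CTS87]{CTS} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. \textbf{54} (1987), 375--492.

\bibitem[Dic20]{Dickson} L. E. Dickson, \emph{History of the theory of numbers, Vol.~II: Diophantine analysis}, Carnegie Institution of Washington, 1920.

\bibitem[FJ08]{FJ} M. D. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[Gao26]{Gao} R. Gao, \emph{Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of degree $2$}, arXiv:2610.39284.

\bibitem[GM26]{GM} G. Gugiatti and A. Massarenti, \emph{On the unirationality of anticanonical weighted complete intersection surfaces: the infinite families}, arXiv:2611.31552.

\bibitem[GR23]{GR} G. Gugiatti and F. Rota, \emph{Full exceptional collections for anticanonical log del Pezzo surfaces}, Int. Math. Res. Not. IMRN (2023).

\bibitem[Isk96]{Isk} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

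\bibitem[JK01]{JK} J. M. Johnson and J. Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective $3$-spaces}, Ann. Inst. Fourier \textbf{51} (2001), 69--79.

\bibitem[KP15]{KP} I.-K. Kim and J. Park, \emph{Log canonical thresholds of complete intersection log del Pezzo surfaces}, Proc. Edinb. Math. Soc. \textbf{58} (2015), 445--483.

\bibitem[KST89]{KST} B. \`E. Kunyavski\u{\i}, A. N. Skorobogatov, and M. A. Tsfasman, \emph{Del Pezzo surfaces of degree four}, M\'em. Soc. Math. France \textbf{37} (1989).

\bibitem[Man86]{Manin} Yu. I. Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, 1986.

\bibitem[Sha66]{Shaf} I. R. Shafarevich, \emph{Lectures on minimal models and birational transformations of two dimensional schemes}, Tata Institute of Fundamental Research, 1966.

\bibitem[Shr26]{Shramov} C. Shramov, \emph{Unirationality of del Pezzo surfaces of degree $2$ from ramification points}, arXiv:2612.27100.

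\bibitem[STVA14]{STV} C. Salgado, D. Testa, and A. V\'arilly-Alvarado, \emph{On the unirationality of del Pezzo surfaces of degree $2$}, J. Lond. Math. Soc. (2) \textbf{90} (2014), 121--139.

\bibitem[Ula07]{Ulas} M. Ulas, \emph{Rational points on certain elliptic surfaces}, Acta Arith. \textbf{129} (2007), 167--185; arXiv:0705.2955.

\end{thebibliography}
\end{document}
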